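\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OBPDD}{\textup{\textsc{OBP-DD}}}
\newcommand{\FirstFit}{\textup{\textsc{First-Fit}}}
\newcommand{\BestFit}{\textup{\textsc{Best-Fit}}}
\newcommand{\AnyFit}{\textup{\textsc{Any-Fit}}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\arr}[1]{\operatorname{arr}(#1)}
\newcommand{\dl}[1]{\operatorname{dl}(#1)}

\title{A Short Analysis of First-Fit with Dispatch Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{online bin packing with dispatch deadlines}, where a bin
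stops accepting items once the deadline of any item in it has passed. Chiang,
Hon, Iwama, and Yang recently proved that \FirstFit{} has competitive ratio
exactly $16/7$ for this problem. Their upper bound relies on an algorithm that
transforms an arbitrary input into a canonical one.

We give a short, self-contained proof that needs no transformation. Each
\FirstFit{} bin is charged to the optimal bin that holds its earliest-deadline
item. A single lemma then shows that the cost of \FirstFit{} exceeds the optimum
by at most $9/7$ times the total size of the items. The matching lower bound
uses inputs with three item sizes.
\end{abstract}

\section{Introduction}

In \emph{online bin packing}, a sequence of items is to be placed into as few
unit-capacity bins as possible, and each item must be placed before the next one
is seen. Among the oldest algorithms for this task is \FirstFit{}, whose
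competitive ratio is $1.7$, both asymptotically~\cite{JDUGG} and
absolutely~\cite{DS}.

Chiang, Hon, Iwama, and Yang~\cite{CHIY} introduced a version in which bins
leave the system, called \emph{Online Bin Packing with Dispatch Deadlines}
(\OBPDD{}). An item $p$ has a size $s(p)\in(0,1]$, an arrival time $\arr{p}$,
and a deadline $\dl{p}\ge\arr{p}$. An input is a finite sequence of items in
nondecreasing order of arrival time. The algorithm learns of an item when it
arrives and must place it at once, for good. A bin has to leave by the first
deadline among its items, and it receives nothing afterwards.

Offline, the problem is to partition a weighted interval graph into few cliques
of bounded weight, and Myung~\cite{Myung} gave a $2$-approximation. Related
online models allow an item to wait before it is packed, either until its
deadline~\cite{CHHY} or at a cost~\cite{LRL}.

For \OBPDD{} itself, the main technical result of~\cite{CHIY} is that
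\FirstFit{} has competitive ratio exactly $16/7$. The proof there, which is the
only one we know of, obtains the upper bound in two stages. The first stage uses
an optimal packing to delete some items and to change the arrival times and
deadlines of the rest. Two inductions show that \FirstFit{} has the same cost on
the resulting \emph{canonical} input, and a further argument shows that the
optimum has not increased. The second stage compares the numbers and sizes of
the bins that the two packings dispatch at each time, with one estimate for at
most four \FirstFit{} bins and another for at least five.

\subparagraph*{Our Results.}
We reprove this theorem directly. Section~\ref{sec:AF} gives the lower bound
(Theorem~\ref{thm:AF}), which as in~\cite{CHIY} holds for the whole \AnyFit{}
class. Section~\ref{sec:FF} gives the upper bound (Theorem~\ref{thm:FF}) in the
form
\[
  \FF(I)\le \OPT(I)+\tfrac97\,s(I),
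\]
where $s(I)$ is the total size of the input $I$.

Three changes shorten the upper bound. First, we represent each \FirstFit{} bin
by its own earliest-deadline item. Bins whose representatives can be packed
together are then open simultaneously in the original run, so no canonical input
is needed. Second, the displayed inequality follows from a statement about
\FirstFit{} bins alone, so we never track when the optimal bins leave or how
full they are. Third, we prove that statement with one estimate, based on the
third largest free space among the bins concerned.

Several ingredients come from~\cite[Section~4]{CHIY}: grouping the \FirstFit{}
bins by optimal bins, inspecting a group at one moment, and the two ways in
which the representatives limit the free space. One of these two ways adapts the
classical fact that nearly all \FirstFit{} bins with two or more items are $2/3$
full; see~\cite{DS}. Earliest-deadline representatives appear
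in~\cite[Section~3.2]{CHIY}, where they give the bound $3$ for \AnyFit{}, and
in~\cite{CHHY}; counting representatives in each offline bin is also used
in~\cite{LRL}. Our lower-bound input is a variant of the one
in~\cite[Section~3.2]{CHIY}. It has three sizes instead of five, and its optimal
packing is completed by counting volume.

\section{Preliminaries}

For a set $X$ of items, let $s(X)$ be its total size. We call $X$
\emph{feasible} if $s(X)\le1$ and $\arr{p}\le\dl{q}$ for all $p,q\in X$. A
\emph{packing} of an input $I$ partitions its items into feasible sets, called
bins. We write $\OPT(I)$ for the least number of bins in a packing of $I$, and
$\ALG(I)$ for the number used by an algorithm $\ALG$. Clearly
$s(I)\le\OPT(I)$.

The \emph{competitive ratio} of $\ALG$ is the supremum of $\ALG(I)/\OPT(I)$ over
nonempty inputs. The \emph{asymptotic} ratio is the limit superior of the same
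quotient as $\OPT(I)\to\infty$. The proofs below apply to both measures.

\subparagraph*{Algorithms.}
All algorithms considered here keep a bin \emph{open} from the arrival of its
first item until the earliest deadline of its items, and then \emph{close} it.
As in~\cite{CHIY}, simultaneous arrivals are handled in input order, and they
precede any closing at the same time. An \AnyFit{} algorithm starts a new bin
only when no open bin has room for the current item. \FirstFit{} ($\FF$) is the
\AnyFit{} algorithm that always picks the earliest-opened among the open bins
with enough room.

\section{The Any-Fit Class}
\label{sec:AF}

\begin{theorem}[\cite{CHIY}]
\label{thm:AF}
Every \AnyFit{} algorithm has competitive ratio at least $16/7$.
\end{theorem}

\begin{proof}
Fix an integer $n\ge4$, and scale sizes so that the bin capacity is $3n+1$. An
item is either \emph{urgent}, with deadline equal to its arrival time, or
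\emph{patient}, with deadline $7n+5$. At each of the times $1,\dots,3n$, release
a \emph{round} of items with the following sizes, in this order, where the
urgent items are underlined:
\[
  \underline{1},\ \overbrace{1,\dots,1}^{2n+1};\qquad
  \underline{n},\ n+2;\qquad
  \underline{n},\ n+2;\qquad
  \underline{n}.
\]
At each of the $4n+5$ times $3n+1,\dots,7n+5$, release one urgent item of
size~$1$. Call these the \emph{final} items, and call the whole input $I$.

Let $\ALG$ be an \AnyFit{} algorithm. Each of the first three blocks of a round
has size $2n+2$ and leaves room $n-1$ in a bin, too little for any later item of
the round. Starting with no open bin, $\ALG$ therefore uses one bin for each of
the four blocks. All four bins hold an urgent item, so they close at the end of
the round. Each final item then takes a bin of its own. Hence
$\ALG(I)=12n+(4n+5)=16n+5$.

Offline, the urgent items of each round fill one bin exactly. Give each final
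item a bin as well. These $4n+5$ bins have room $3n$ each, and the times allow
them to take any patient items. Put the two items of size $n+2$ from round $i$
into the $i$th of them, which is possible since $2n+4\le3n$. The patient items
have total size $3n(4n+5)$, so those of size $1$ fill the remaining room
exactly. All bins are now full, and so $\OPT(I)=3n+(4n+5)=7n+5$. Letting
$n\to\infty$ proves the theorem.
\end{proof}

\section{First-Fit}
\label{sec:FF}

\begin{theorem}
\label{thm:FF}
Every input $I$ satisfies
$\FF(I)\le\OPT(I)+\frac97s(I)\le\frac{16}{7}\OPT(I)$. Consequently, \FirstFit{}
has competitive ratio exactly $16/7$.
\end{theorem}

We charge each $\FF$ bin to an optimal bin through one of its items, and show
that the bins charged to the same optimal bin have large total size.

\begin{definition}
In each bin of the final $\FF$ packing, fix one item with the earliest deadline,
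and call it the \emph{trigger} of the bin.
\end{definition}

Thus $\FF$ closes each bin exactly at the deadline of its trigger.

\begin{lemma}
\label{lem:main}
If the triggers of $k$ distinct $\FF$ bins form a feasible set, then these bins
have total size at least $\frac79(k-1)$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Let $B_1,\dots,B_k$ be the bins in opening order, and let
$q_i$ be the trigger of $B_i$. Pause $\FF$ as soon as all of $q_1,\dots,q_k$
have been packed. Since bins only gain items, it suffices to prove the bound for
their contents at this moment. Let $g_i$ be the free space in $B_i$ at this
moment, called its \emph{gap}.

By feasibility, no $q_j$ arrives after the deadline of any $q_i$, so none of the
$k$ bins has closed yet. For $i<j$, every item now in $B_j$ was therefore tried
in $B_i$ and did not fit. Free space never grows, so
\begin{equation}
\label{eq:ff}
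  \text{every item in $B_j$ has size greater than $g_i$ whenever $i<j$.}
\end{equation}
In particular, any two of the bins have total size greater than $1$, which
settles $k=2$.

For $k\ge3$, set aside two bins with the largest gaps. Let $G$ be the sum of the
other $k-2$ gaps, and let $g$ be their maximum, that is, the third largest gap
overall. The $k$ bins have total size at least $1+(k-2)-G$, so it remains to
show that $G\le\frac29(k-1)$.

We first check that $g<1/3$. Choose $a<b<c$ with $g_a,g_b,g_c\ge g$.
By~\eqref{eq:ff} and feasibility, $g_b<s(q_c)\le1-s(q_b)$, so $B_b$ holds a
second item besides $q_b$. Both items are larger than $g_a$ by~\eqref{eq:ff}.
Hence $1>2g_a+g_b\ge3g$.

Next, the $k-1$ smallest gaps sum to at least $G+g$. Using~\eqref{eq:ff} and
feasibility again,
\[
  G+g\ \le\ g_1+\dots+g_{k-1}\ <\ s(q_2)+\dots+s(q_k)\ \le\ 1 .
\]
So $G\le1-g$, and trivially $G\le(k-2)g$. Averaging these two bounds with
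weights $g$ and $1-g$ gives
\[
  G\ \le\ g(1-g)+(1-g)(k-2)g\ =\ (k-1)\,g(1-g)\ \le\ \tfrac29(k-1),
\]
where the last step uses $0\le g<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FF}]
Fix an optimal packing of $I$, and charge each $\FF$ bin to the optimal bin that
contains its trigger. Suppose that an optimal bin is charged with $k\ge0$ bins
of total size $S$. Their triggers form a feasible set, so Lemma~\ref{lem:main}
gives $k\le1+\frac97S$. Every $\FF$ bin is charged exactly once, so summing over
the optimal bins yields
\[
  \FF(I)\ \le\ \OPT(I)+\tfrac97\,s(I)\ \le\ \tfrac{16}{7}\,\OPT(I).
\]
Since $\FF$ is an \AnyFit{} algorithm, Theorem~\ref{thm:AF} supplies the
matching lower bound.
\end{proof}

\section{Further Directions}

The charging step does not depend on the packing rule. If an algorithm satisfies
Lemma~\ref{lem:main} with a constant $\gamma>0$ in place of $7/9$, then its
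competitive ratio is at most $1+1/\gamma$. This may help with \BestFit{}, whose
ratio is left open in~\cite{CHIY}. A new estimate would be needed, because
\BestFit{} need not satisfy~\eqref{eq:ff}.

A separate theorem of~\cite{CHIY}, which we have neither used nor reproved,
gives a lower bound of $11/5$ for all deterministic online algorithms. To our
knowledge, it is still open whether any such algorithm has a ratio below $16/7$.

\begin{thebibliography}{9}

\bibitem{CHHY}
Pei-Lin Chiang, Wing-Kai Hon, Ying-Chia Huang, and Li-Tzu Yang.
Online timely bin packing revisited: A simpler algorithm with optimality in
special cases. arXiv:2611.09611, 2026.

\bibitem{CHIY}
Pei-Lin Chiang, Wing-Kai Hon, Kazuo Iwama, and Li-Tzu Yang.
Online bin packing with dispatch deadlines. arXiv:2611.08792, 2026.

\bibitem{DS}
Gy\"orgy D\'osa and Ji\v{r}\'{\i} Sgall.
First Fit bin packing: A tight analysis.
In \emph{STACS 2013}, volume~20 of \emph{LIPIcs}, pages 538--549, 2013.

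\bibitem{JDUGG}
David S. Johnson, Alan Demers, Jeffrey D. Ullman, Michael R. Garey, and
Ronald L. Graham.
Worst-case performance bounds for simple one-dimensional packing algorithms.
\emph{SIAM Journal on Computing}, 3(4):299--325, 1974.

\bibitem{LRL}
Tianhang Lu, Runtian Ren, and Shengcai Liu.
Online bin packing with per-bin maximum delay. arXiv:2609.29589, 2026.

\bibitem{Myung}
Young-Soo Myung.
On the clique partitioning problem in weighted interval graphs.
\emph{Theoretical Computer Science}, 396:290--293, 2008.

\end{thebibliography}

\end{document}
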